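\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\CoT}{\operatorname{CoT}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\ot}{\otimes}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
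\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\large\bf AN UNGRADED GABRIEL THEOREM FOR QUASI-HOPF ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We embed every pointed dual quasi-Hopf algebra, graded or not, into a
dual quasi-Hopf structure on the path coalgebra of a Hopf quiver. More
generally, every tensor category over an algebraically closed field
embeds into a hereditary one with the same simple objects. Over every
field we show that infinitely many new arrows may be needed.
\end{abstract}

\section{Introduction}

Majid algebras, or dual quasi-Hopf algebras, are the duals of
Drinfeld's quasi-Hopf algebras. Their comultiplication is coassociative,
while their multiplication is associative only up to a reassociator. The
quiver methods of coalgebra theory therefore apply to them.

Extending the work of Cibils--Rosso \cite{cr} and van Oystaeyen--Zhang
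\cite{voz} on Hopf algebras, Huang \cite[Theorems 3.1 and 3.4]{h} proved a
Gabriel type theorem. The quiver $Q(H)$ of a pointed Majid algebra $H$ is
a Hopf quiver, and the associated graded $\gr H$ embeds into a Majid
structure on the path coalgebra $kQ(H)$. Yu \cite{y} weakened pointedness
to the dual Chevalley property. Yu and Zhen \cite{yz} assume only that the
quasi-antipode preserves the coradical, and embed the associated graded of
the standard filtration into a cotensor coalgebra. These are theorems
about $\gr H$. Ungraded embeddings are known for particular Hopf
algebras, notably enveloping algebras (Enriquez \cite{e}) and quantum
groups (Fang--Rosso \cite{fr}).

The aim of this paper is to embed $H$ itself, with its reassociator and
quasi-antipode, and to find out how large the quiver must be.

We show in Section 3 that every pointed Majid algebra with group $G$ of
group-likes embeds into a Majid structure on the path coalgebra of a Hopf
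quiver with vertex set $G$. The quiver depends only on $G$ and $\dim H$.
Over an algebraically closed field the theorem holds for all Majid
algebras, with a cotensor coalgebra over the coradical in place of the
path coalgebra, and it has a version for all tensor categories. In Section
4 we prove that the price, infinitely many arrows, cannot be avoided. Over
every field, $Q(H)$ is too small for some Hopf algebra, and every finite
quiver is too small for some Majid algebra with finite $Q(H)$. In
characteristic $p$ the latter can be taken of dimension $p^2$. In
characteristic zero we determine exactly which cocommutative connected
Majid algebras can be placed on a finite quiver.

\section{Majid Algebras and Hereditary Coalgebras}

We work over a field $k$. General references are \cite{egno,majid,mont}.

\subsection{Majid Algebras}

We use the conventions of \cite{h}. A Majid bialgebra is a coalgebra $H$
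with a unital multiplication and a unit which are coalgebra maps, and a
convolution-invertible normalized 3-cocycle $\Phi:H^{\ot3}\to k$ such that
\begin{equation}\label{qa}
a_1(b_1c_1)\Phi(a_2,b_2,c_2)=\Phi(a_1,b_1,c_1)(a_2b_2)c_2 .
\end{equation}
It is a Majid algebra if it is equipped with a quasi-antipode
$(\mathcal S,\alpha,\beta)$. All structure maps of a sub Majid algebra are
required to be restrictions. We write $H_n$ for the coradical filtration
and $\cM^H$ for the category of finite-dimensional right comodules.

By a \emph{ring category} we mean an essentially small, locally finite,
$k$-linear abelian monoidal category with bilinear biexact tensor product
and simple unit $\one$. Tensor categories are the rigid ring categories.
For a Majid algebra $H$, the ring category $\cM^H$ has left duals. A ring
category is \emph{split} if $\operatorname{End}(S)=k$ for every simple $S$,
and $H$ is split if $\cM^H$ is. This is automatic if $H$ is pointed or $k$
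is algebraically closed.

We recall the reconstruction theorems (\cite[Chapter 1]{egno},
\cite[Section 9.4]{majid}). A locally finite category $\cD$ has an exact
faithful functor $\Omega$ to finite-dimensional vector spaces, and any such
functor identifies $\cD$ with $\cM^K$ for a coalgebra $K$. Subcoalgebras
correspond to full subcategories closed under finite sums and subquotients.
If $\cD$ is a ring category, a unital natural isomorphism
$\Omega(X\ot Y)\cong\Omega X\ot\Omega Y$ makes $K$ a Majid bialgebra. Left
duals together with a natural isomorphism $\Omega(X^*)^*\cong\Omega X$ give
a quasi-antipode.

\subsection{Hopf Quivers and Hereditary Coalgebras}

The Hopf quiver $Q(G,R)$ has the group $G$ as vertex set and $R_C$ arrows
from $x$ to $cx$ for each $c$ in the conjugacy class $C$. We allow the
$R_C$ to be cardinals. If they all equal $\kappa$, we write $Q(G,\kappa)$.

For a bicomodule $M$ over a cosemisimple coalgebra $C$, let
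$\CoT_C(M)=C\oplus M\oplus(M\Box_CM)\oplus\cdots$ be the cotensor coalgebra.
Thus $kQ=\CoT_{kQ_0}(kQ_1)$. A locally finite category is
\emph{hereditary} if all the functors $\Ext^1(X,-)$ are right exact. For a
split coalgebra $K$, the category $\cM^K$ is hereditary if and only if
$K\cong\CoT_{K_0}(K_1/K_0)$; see \cite{jlms}, and \cite{chin} for the
pointed case. The multiplicities of the simple bicomodules in $K_1/K_0$
are the dimensions of the spaces $\Ext^1(S,T)$ with $S,T$ simple.

\section{Ungraded Quiver Setting for Majid Algebras}

Our main result is the following.

\begin{theorem}\label{main}
Let $H$ be a split Majid algebra and $\kappa\ge\dim H$ an infinite cardinal.
Then $H$ is a sub Majid algebra of a Majid algebra structure on
$\CoT_{H_0}\big((H_0\ot H_0)^{\oplus\kappa}\big)$. In particular, if $H$ is
pointed with group of group-likes $G$, then $H$ is a sub Majid algebra of a
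Majid algebra structure on $kQ(G,\kappa)$.
\end{theorem}

We deduce it from a statement about categories. Call a ring category $\cD$
an \emph{enlargement} of a ring category $\cC$ if there is an exact, fully
faithful, $k$-linear monoidal functor $\cC\to\cD$ inducing a bijection on
the isomorphism classes of simple objects.

\begin{theorem}\label{cat}
Let $\cC$ be a split ring category with left duals and $\kappa$ a cardinal.
Then $\cC$ has a hereditary enlargement $\cD$ with left duals, such that
$\dim\Ext^1_{\cD}(S,T)\ge\kappa$ for all simple $S,T$. If $\cC$ is a tensor
category, so is $\cD$.
\end{theorem}

First we check that enlargements inherit the structure we need. The
assertion on duals is known, cf. \cite[Proposition C.3]{cs}.

\begin{lemma}\label{enl}
Let $\cD$ be an enlargement of $\cC$, and let $H$ be a Majid algebra.
\begin{enumerate}
\item $\cC$ is closed under subquotients in $\cD$. If $\cC$ has left (right)
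duals, so has $\cD$.
\item If $\cC=\cM^H$, then $\cD\simeq\cM^K$ for a Majid algebra $K$ which
contains $H$ as a sub Majid algebra and has $K_0=H_0$.
\item If $H$ is a sub Majid bialgebra of a Majid bialgebra $K$ with
$K_0=H_0$, then the quasi-antipode of $H$ extends to $K$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} (1) A nonzero subobject of $X\in\cC$ contains a simple
object $S$, and the map $S\to X$ lies in $\cC$. Pass to $X/S$ and use
induction on the length.

For $E\in\cD$, let $[E,-]$ be the right adjoint of $-\ot E$ on $\Ind\cD$.
Then $E$ has a left dual if and only if $[E,\one]\in\cD$ and the canonical
maps $W\ot[E,\one]\to[E,W]$ are invertible. Let $0\to X\to E\to Y\to0$ be
exact, where $X$ and $Y$ have left duals. The sequence
$$0\to[Y,W]\to[E,W]\to[X,W]\to0$$
is exact for injective $W$. Since $[Y,-]=-\ot Y^*$ is exact, the long exact
sequence of derived functors shows that it is exact for all $W$. By the
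five lemma $E$ has a left dual. Hence all objects have left duals, and
$X\mapsto X^*$ is exact. Right duals are treated symmetrically.

(2) By (1) we may write $\cD=\cM^D$ and $\cC=\cM^C$ with $C\subseteq D$. The
forgetful functor of $\cM^H$ is exact, so it has the form $-\Box_CJ$ for an
injective left $C$-comodule $J$. Let $J'$ be the injective hull of $J$ over
$D$. The largest $C$-subcomodule of $J'$ is an essential extension of $J$,
hence equals $J$. So $\Omega=-\Box_DJ'$ is an exact extension of the
forgetful functor. Its values on simple objects are nonzero and
finite-dimensional. It therefore identifies $\cD$ with $\cM^K$ for a
coalgebra $K\supseteq H$ with $K_0=H_0$.

Let $T$ be an exact functor from $\cM^K$ to vector spaces, extended to all
comodules by filtered colimits. Then $\Nat(T,\Omega)=T(K)^*$, and restriction
to $\cM^H$ is dual to the inclusion $T(H)\subseteq T(K)$. Hence every natural
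transformation $T\to\Omega$ on $\cM^H$ extends to $\cM^K$. An extension of an
isomorphism is an isomorphism, by the five lemma. The same holds for biexact
functors of two variables, using $T(H,H)\subseteq T(K,K)$.

We can thus extend $\Omega(X\ot Y)\cong\Omega X\ot\Omega Y$ from $\cC$ to
$\cD$. Setting $Y=\one$ or $X=\one$ gives automorphisms $u_X$, $v_Y$ of
$\Omega$ which are trivial on $\cC$. Composing with $u_X^{-1}\ot v_Y^{-1}$
makes the extension unital. Next choose left duals in $\cD$, keeping the
given ones on $\cC$, and extend $\Omega(X^*)^*\cong\Omega X$. Reconstruction
gives the required structure on $K$. The last step also proves (3).
\hfill$\square$

\medskip

The idea of the proof of Theorem \ref{cat} is to realize $\cC$ fully
faithfully by endofunctors of the module category of a free algebra. It is
an algebraic counterpart of the realization of rigid $C^*$-tensor categories
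by bimodules over free group factors \cite{bhp}.

\medskip

\noindent{\bf Proof of Theorem \ref{cat}:} We suppress the associativity
constraints.

\emph{Step 1: a module category.} Choose an injective cogenerator $I$ of
$\Ind\cC$, an embedding $\one\subseteq I$, and an infinite set $\Sigma\ni1,2$
of cardinality at least $\kappa$. Put
$$P=I\oplus\bigoplus_{i\in\Sigma}\one t_i,\qquad
\bar P=P/\one=(I/\one)\oplus\bigoplus_{i\in\Sigma}\one t_i .$$
Let $\cN$ be the category of pairs $(M,\rho)$, where $M\in\Ind\cC$ and
$\rho:M\ot P\to M$ is the identity on $M\ot\one$. Each $t_i$ acts as an
operator on $M$. The category $\cN$ is abelian, and the forgetful functor
$U:\cN\to\Ind\cC$ is exact and preserves colimits.

For $X\in\cC$ the object $X\ot I$ is injective, since
$\Hom(-,X\ot I)=\Hom(X^*\ot-,I)$. Filtered colimits of injective comodules
are injective, and $UM$ is a retract of $UM\ot I$. Thus \emph{$UM$ is
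injective for every $M\in\cN$}.

The left adjoint of $U$ is $LZ=\bigcup_nZ_n$. Here $Z_0=Z$, $Z_1=Z\ot P$, and
$Z_{n+1}$, together with the action $Z_n\ot P\to Z_{n+1}$, is the pushout of
$$Z_n\ot P\ \longleftarrow\ Z_{n-1}\ot P+Z_n\ot\one\ \longrightarrow\ Z_n .$$
The right arrow is the action on the first term and the identity on the
second. These agree on the intersection, which is $Z_{n-1}\ot\one$ by
biexactness. We get $Z_n\subseteq Z_{n+1}$ and
$Z_n/Z_{n-1}=Z\ot\bar P^{\ot n}$, so $L$ is exact. Every $LZ$ is projective,
because $U$ takes short exact sequences to split ones.

For $M\in\cN$ there is a natural exact sequence
\begin{equation}\label{res}
0\to L(UM\ot\bar P)\stackrel{d}{\longrightarrow}L(UM)\longrightarrow M\to0 .
\end{equation}
Here $d$ is induced by the difference of the identity $UM\ot P\to(UM)_1$ and
$\rho:UM\ot P\to(UM)_0$. Indeed, the composite is zero, and $d$ maps the
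$n$-th layer of its source isomorphically onto the $(n+1)$-st layer of its
target. So $d$ is injective with image complementary to $(UM)_0$.

\emph{Step 2: projective dimension.} Let $\cE$ be the abelian category of
$k$-linear endofunctors of $\cN$ which preserve filtered colimits, with
exactness defined objectwise. Define an exact monoidal functor
$F:\cC\to\cE$ by
$$FX(M,\rho)=(X\ot M,\ \mathrm{id}\ot\rho).$$

Let $T=X\ot-\ot X'$ with $X,X'\in\Ind\cC$. We claim that $LTU$ is projective
in $\cE$. For a simple object $S$ with injective hull $I_S$, put
$W_{S,n}=\soc^{n+1}I_S/\soc^nI_S$. For injective $J$ there is a natural
isomorphism
$$\bigoplus_S\Hom(S,J)\ot_kW_{S,n}\ \cong\ \soc^{n+1}J/\soc^nJ .$$
To define it, extend $S\to J$ to $I_S$. The choice does not matter, since a
map killing $S$ sends $\soc^{n+1}I_S$ into $\soc^nJ$. It is invertible for
indecomposable $J$ because $\cC$ is split, and both sides commute with direct
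sums. Hence $LTU$ has an exhaustive filtration with layers
$$\bigoplus_S\Hom_{\cN}(LS,-)\ot_kLT(W_{S,n}),\qquad n\ge0 .$$
These are projective by Yoneda's lemma, as $LT(W_{S,n})$ is projective in
$\cN$. So $LTU$ is their direct sum, and the claim follows.

Applying \eqref{res} to $X\ot M$ now gives a projective resolution of $FX$ of
length one. Therefore $\Hom(FX,FY)$ and $\Ext^1(FX,FY)$ are the kernel and
cokernel of
$$\partial:\Nat(X\ot U,Y\ot U)\longrightarrow\Nat(X\ot U\ot\bar P,Y\ot U),$$
where $\partial\eta$ is the commutator of $\eta$ with the action $\rho$.

\emph{Step 3: full faithfulness.} Suppose that $\eta:X\ot U\to Y\ot U$
commutes with $t_1$ and $t_2$. For $Z\in\cC$ let $\eta^Z:X\ot Z\to Y\ot LZ$ be
the restriction of $\eta_{LZ}$. We show that its image lies in $Y\ot Z$.

Assume $\eta^Z\ne0$, and take $n$ minimal such that the image lies in
$Y\ot Z_n$. The induced map to $Y\ot Z\ot\bar P^{\ot n}$ has components
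indexed by the words of length $n$ in the displayed summands of $\bar P$.
Let $\mathcal W\ne\emptyset$ be the set of words with nonzero component. The
endomorphism of $LZ$ extending $t_i:Z\to Z_1$ acts on the layers by putting
$t_i$ at the front of a word. The operator $t_i$ puts it at the end. The two
agree on $Z$, and $\eta$ commutes with both for $i=1,2$. Thus
$t_i\mathcal W=\mathcal Wt_i$ for $i=1,2$. If $n>0$, every word of
$\mathcal W$ begins with both $t_1$ and $t_2$, which is absurd. So $n=0$.

The maps $\eta^Z:X\ot Z\to Y\ot Z$ are natural in $Z\in\cC$. By naturality
for $LZ\to M$, the map $\eta_M$ restricts to $\eta^Z$ for every subobject
$Z\subseteq UM$ of finite length. Consequently $\eta$ commutes with all the
$t_i$.

Now let $\partial\eta=0$. Subtracting $F(\eta^{\one})$, we may assume
$\eta^{\one}=0$, and then $\eta_{L\one}=0$. Since $L\one$ contains the
cogenerator $I$, naturality gives $\eta^Z=0$ for all $Z$, so $\eta=0$. Hence
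$F$ is full. It is faithful because $\one\subseteq L\one$.

We have also seen that if the components of $\partial\eta$ at $t_1,t_2$
vanish, then so do those at all the $t_i$. Hence
$\prod_{i\ne1,2}\Nat(X\ot U,Y\ot U)$ embeds into $\Ext^1(FX,FY)$. The summand
with $n=0$, $S=\one$ in Step 2 shows that $\Nat(X\ot U,Y\ot U)$ contains
$$\Hom(X,Y\ot L\one)\supseteq\Hom(Y^*\ot X,I).$$
This is nonzero for $X,Y\ne0$, since $X$ embeds into $Y\ot Y^*\ot X$. So
$\dim\Ext^1(FX,FY)\ge\kappa$.

\emph{Step 4: the enlargement.} The objects $FS$, for $S$ simple, have
endomorphism ring $k$ and are pairwise orthogonal. Let $\cD\subseteq\cE$
consist of the objects having a finite filtration with such factors. By
Ringel's simplification theorem \cite[1.2]{r}, $\cD$ is an exact abelian
subcategory, closed under extensions, whose simple objects are the $FS$. It
is locally finite and contains $F\cC$.

Extensions of exact functors are exact, so composition is biexact on $\cD$.
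Since $FS\circ FS'\cong F(S\ot S')$, the category $\cD$ is closed under
composition. Thus it is an enlargement of $\cC$. Its objects have projective
dimension at most one in $\cE$, and $\Ext^1_{\cD}=\Ext^1_{\cE}$ on $\cD$. So
$\cD$ is hereditary. The assertions on duals follow from Lemma \ref{enl}(1).
\hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{main}:} By Theorem \ref{cat}, Lemma
\ref{enl}(2) and Subsection 2.2, $H$ is a sub Majid algebra of some
$K=\CoT_{H_0}(M)$, where each simple bicomodule occurs in $M$ at least
$\kappa$ times. It remains to cut $M$ down.

There are at most $\kappa$ simple bicomodules, and every element of $K$ lies
in $\CoT_{H_0}(M')$ for a finite-dimensional subbicomodule $M'$. So we can
choose subbicomodules $M^0\subseteq M^1\subseteq\cdots$ of dimension $\kappa$
such that $M^0$ contains each simple bicomodule $\kappa$ times, and
$K^i=\CoT_{H_0}(M^i)$ satisfies
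$$H\subseteq K^0,\qquad K^iK^i+\mathcal S(K^i)\subseteq K^{i+1}.$$
Then $\bigcup_iK^i=\CoT_{H_0}(\bigcup_iM^i)$ is a sub Majid algebra. Each
simple bicomodule occurs exactly $\kappa$ times in $\bigcup_iM^i$, as it does
in $(H_0\ot H_0)^{\oplus\kappa}$. \hfill$\square$

\medskip

We close the section with two cases in which fewer arrows suffice. The first
is an application of the universal extension of Cuntz and Quillen \cite{cq}.

\begin{proposition}\label{hopf}
A split Hopf algebra $H$ of finite dimension $d$ is a Hopf subalgebra of a
Hopf algebra $K$ such that $K_0=H_0$, $\cM^K$ is hereditary, and
$$\dim\Ext^1_K(S,T)=(d-2)\dim S\dim T+\delta_{S,T}$$
for all simple $S,T$. If $H$ is pointed, $K$ is the path coalgebra of a finite
Hopf quiver.
\end{proposition}

\noindent{\bf Proof:} Consider finite-dimensional spaces $X$ with a counital,
not necessarily coassociative, map $X\to X\ot H$. The usual formula gives them
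a tensor product. They are the finite-dimensional modules over
$T(H^*)/(1-\varepsilon)$, a free algebra on $d-1$ generators. So they form a
hereditary category with Euler form $(2-d)\dim X\dim Y$. The objects whose
composition factors are $H$-comodules form a category $\cM^K$, where $K$ is a
bialgebra containing $H$ and $K_0=H_0$. It has an antipode by
\cite[Lemma 5.2.10]{mont}. \hfill$\square$

\begin{remark}\label{twist}
Let $H\subseteq K$ be Majid bialgebras with the same coradical. A twist of $H$
extends to a unital functional on $K\ot K$, which is invertible by
\cite[Lemma 5.2.10]{mont}. So every twist of $H$ lies in a twist of $K$. By
\cite[Theorem 3.4]{h} and Lemma \ref{enl}(3), a pointed Majid algebra $H$ which
is a twist of $\gr H$ therefore embeds into a Majid structure on $kQ(H)$.
\end{remark}

\section{Some Obstruction Theorems}

We say that $H$ \emph{lives on} a quiver $Q$ if it is a sub Majid algebra of
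some Majid structure on $kQ$. One would like every pointed $H$ to live on
$Q(H)$, or at least on a finite quiver when $Q(H)$ is finite. Both statements
are false.

\begin{theorem}\label{sharp}
Let $k$ be any field.
\begin{enumerate}
\item There is a connected Hopf algebra $H$ with finite $Q(H)$ which does not
live on $Q(H)$. In characteristic $p$ one can take $\dim H=p^3$.
\item There is a connected Majid algebra $H$ with finite $Q(H)$ which lives on
no quiver having finitely many loops at each vertex. In characteristic $p$ one
can take $\dim H=p^2$.
\end{enumerate}
\end{theorem}

If a connected $H$ lives on $Q$, it lies in the irreducible component of $1$ in
$kQ$. This component is a sub Majid algebra. As a coalgebra it is the tensor
coalgebra $K=T^c(V)$ on the span $V$ of the loops at $1$, and $V$ is its space of
primitive elements. For $u,v\in V$ we write $[u|v]$ for the element of degree
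two with reduced coproduct $u\ot v$. By Lemma \ref{enl}(3), every connected
Majid bialgebra has a quasi-antipode.

\subsection{Characteristic Zero}

Assume $\operatorname{char}k=0$. By \eqref{qa}, triple products of primitive
elements are associative, so these elements form a Lie algebra. For primitive
$x_1,x_2,x_3$ put
$$\varphi(x_1,x_2,x_3)=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,
\Phi(x_{\sigma1},x_{\sigma2},x_{\sigma3}).$$
For $x,y\in V$ and $w=[u|v]$, equation \eqref{qa} reads
$x(yw)-(xy)w=\Phi(x,y,u)v-\Phi(x,y,v)u$. The same holds with $w$ in the other
two positions. The alternating sum of these identities is
\begin{equation}\label{jac}
[x,[y,w]]-[y,[x,w]]-[[x,y],w]=\varphi(x,y,u)v-\varphi(x,y,v)u .
\end{equation}
Moreover $[x,-]$ is a coderivation, so
\begin{equation}\label{beta}
[x,w]=x\cdot w+\beta_x(w),\qquad \beta_x\in\Hom(V\ot V,V),
\end{equation}
where $x\cdot w$ is the adjoint action on $V\ot V$.

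A cocommutative connected Majid algebra is, as a bialgebra, the enveloping
algebra of its Lie algebra $\g$ of primitives \cite[Theorem 4.3]{h}. Then
$\log\Phi$ is a normalized Hochschild 3-cocycle of $U(\g)$ with values in $k$.
Its class corresponds under antisymmetrization to $[\varphi]\in H^3(\g,k)$, so
$[\varphi]$ determines $\Phi$ up to twist (cf. \cite{sw}).

\begin{theorem}\label{koszul}
Let $H=(U(\g),\Phi)$ with $\dim\g<\infty$. The following are equivalent.
\begin{enumerate}
\item $H$ lives on $Q(H)$.
\item $H$ lives on a quiver having finitely many loops at each vertex.
\item $[\varphi]$ is the class of $B([x,y],z)$ for some invariant symmetric
bilinear form $B$ on $\g$, possibly degenerate.
\end{enumerate}
\end{theorem}

For trivial $\Phi$, statement (1) is due to Enriquez \cite{e}. For abelian $\g$,
the quasi-Lie bialgebra used below is due to Bordemann, Enriquez and Hofer
\cite{beh}.

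\medskip

\noindent{\bf Proof:} Clearly (1) implies (2). Assume (2), so that
$H\subseteq T^c(V)$ with $n=\dim V<\infty$. We may assume $n\ge2$. By
\eqref{beta}, the left side of \eqref{jac} is
$(x\cdot\beta_y-y\cdot\beta_x-\beta_{[x,y]})(w)$. Put
$b(x,u)=\operatorname{tr}(v\mapsto\beta_x[u|v])$. Taking the trace in $v$ gives
$$(n-1)\varphi(x,y,u)=b(x,[y,u])-b(y,[x,u])-b([x,y],u).$$
The alternating part of $b$ contributes a Chevalley--Eilenberg coboundary. For
the symmetric part $s$, setting $u=y$ gives $s([x,y],y)=0$. So $s$ is invariant,
and it contributes $s([x,y],u)$. Restricting to $\g$ we obtain (3).

Assume (3). Let $\f$ be the free Lie algebra on $\g^*$. A 1-cocycle
$\f\to\bigwedge^2\f$ may be prescribed freely on $\g^*$. It extends to an odd
derivation $D$ of $\bigwedge\f$ for both the exterior product and the Schouten
bracket. A quasi-Lie bialgebra structure on $\f$ is such a $D$ together with
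$\phi\in\bigwedge^3\f$, such that $D^2x=x\cdot\phi$ for $x\in\f$ and $D\phi=0$.

Take dual bases $e_a$ of $\g$ and $\xi^a$ of $\g^*$. Put
$\xi_a=B(e_a,e_b)\xi^b$ and $c_{ijl}=B([e_i,e_j],e_l)$. We sum over repeated
indices and omit the wedge signs. Define $D=D_0+D_1$ on $x\in\g^*$ by
$$D_0x=\tfrac12x([e_i,e_j])\,\xi^i\xi^j,\qquad D_1x=\xi^a[\xi_a,x].$$
Then $D_0^2x=0$ by the Jacobi identity. Using $D_1D_0x=\xi^a(\xi_a\cdot D_0x)$
and the antisymmetry of $c_{ijl}$, we find
\begin{align*}
(D_0D_1+D_1D_0)x&=(D_0\xi_a)[\xi^a,x]+\xi^a(x\cdot D_0\xi_a)
=\tfrac12c_{ijl}\,\xi^i\xi^j[x,\xi^l],\\
D_1^2x&=-\xi^a\xi^b[\xi_a,[\xi_b,x]]+\xi^a[x,\xi^b][\xi_b,\xi_a]
+\xi^a\xi^b[x,[\xi_b,\xi_a]]\\
&=-\tfrac12\,x\cdot\big(\xi^a\xi^b[\xi_a,\xi_b]\big).
\end{align*}
Hence $D^2x=x\cdot\phi$ on the generators, and so on all of $\f$, with
$$\phi=\tfrac16c_{ijl}\,\xi^i\xi^j\xi^l-\tfrac12\xi^a\xi^b[\xi_a,\xi_b].$$
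Since $D$ commutes with $D^2$, the element $D\phi\in\bigwedge^4\f$ is
$\f$-invariant. It vanishes, because a free Lie algebra of rank at least two has
no nonzero finite-dimensional ideal, while $\bigwedge^4\f=0$ in smaller rank.

We now use the quantization theorem of Enriquez and Halbout
\cite[Theorem 1.1 and Section 2]{eh}. It gives universal formulas for a
quasi-bialgebra structure on the symmetric algebra $S(\f)$. Their components are
formal series in composites of the bracket, $D|_{\f}$ and $\phi$. The constant
terms give the standard bialgebra. The linear terms of the commutator on $\f$,
of $\Delta-\Delta^{op}$ on $\f$, and of the antisymmetrized associator are the
bracket, $D$, and a fixed nonzero multiple of $\phi$.

Give $\g^*$ weight one. The bracket preserves the weight, while $D$ and $\phi$
raise it by at least one and three. So the series converge on the weight
completion $A$ of $S(\f)$. By the Poincar\'e--Birkhoff--Witt theorem the
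associated graded algebra of $A$ is $U(\f)=T(\g^*)$. Hence $A$ is the complete
free algebra on $\g^*$, and its continuous dual $K$ is a Majid bialgebra
structure on $T^c(\g)=kQ(H)$.

The terms of lowest weight show that the primitives of $K$ form the Lie algebra
$\g$, and that the form $\varphi$ of $K$ is a fixed nonzero multiple of
$B([x,y],z)$. Rescale $B$ so that this form has the given class. The largest
cocommutative subcoalgebra of $K$ is closed under multiplication, so it is
$(U(\g),\Phi')$ for some $\Phi'$, and $H$ is a twist of it. Now (1) follows from
Remark \ref{twist} and Lemma \ref{enl}(3). \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{sharp} in characteristic zero:} For (2),
apply Theorem \ref{koszul} to the abelian Lie algebra of dimension three with
$\Phi=\exp(\xi^1\ot\xi^2\ot\xi^3)$.

For (1), let $H$ be the enveloping algebra of the Lie algebra with basis
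$a,b,c,t,z$ whose only nonzero brackets are $[a,b]=c$ and $[t,z]=t$. Make
$a,b,c,t$ primitive and put
$$\Delta z=z\ot1+1\ot z+b\ot c-c\ot b .$$
The element $b\ot c-c\ot b$ commutes with the coproducts of $a,b,c,t$, so this
defines a connected Hopf algebra. Let $V$ be the span of $a,b,c,t$. Comparing the
terms of top degree in $z$ shows that a primitive element lies in $U(V)+kz$.
Since $\Delta z\ne\Delta^{op}z$, it lies in $U(V)$, hence in $V$.

Suppose that $H\subseteq T^c(V)$. Then $\varphi=0$. Put $q=[a|b]-[b|a]$. By
\eqref{beta}, both $z-[b,q]$ and $[t,q]$ lie in $V$. As $t$ is central in $V$,
equation \eqref{jac} gives
$$t=[t,z]=[t,[b,q]]=[b,[t,q]]\in[b,V]=kc,$$
a contradiction. \hfill$\square$

\subsection{Positive Characteristic}

Assume $\operatorname{char}k=p>0$. The trace argument gives nothing when $p$
divides $n-1$, and we use formal groups instead; see \cite{dem,d}. A formal Lie
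group $N$ is a formal group with $\cO(N)=k[[t_1,\dots,t_d]]$. We view it as a
functor on complete noetherian local $k$-algebras $R$ with residue field $k$. Let
$H^i(N)$ be the cohomology of its normalized cochains with values in $\Gm$.

\begin{lemma}\label{formal}
Let $k$ be algebraically closed and $N$ a formal Lie group.
\begin{enumerate}
\item $H^3(N)$ has no $p$-torsion.
\item If $N$ is commutative and $H^1(N)$ is trivial, then every class
$\omega\in H^3(N)$ with $[p]^*\omega=\omega^p$ is trivial.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} (1) Let $\omega$ be a cocycle with $\omega^p=\partial\theta$.
Give $\tilde N=\Gm\times N$ the product twisted by $\theta$. Let $N_1$ be the
Frobenius kernel and $\tilde N_1$ its preimage. We have $\omega^p=1$ whenever one
argument lies in $N_1$. So a triple product in $\tilde N$ is associative whenever
one factor lies in $\tilde N_1$. Hence $\tilde N_1$ is a group, and $N$ acts on it
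by conjugation. Thus $N$ acts on the finite-dimensional twisted group algebra
$\Lambda$ of $N_1$.

Since $\cO(N)$ is a local domain, the universal point of $N$ preserves
$\cO(N)\ot\operatorname{rad}\Lambda$ and each matrix factor of the quotient. Fix a
simple quotient $\pi:\Lambda\to M_r(k)$. By the Skolem--Noether theorem, $N$ acts
on it through conjugation by some $u\in GL_r(\cO(N))$. Multiplying $u$ by a unit,
we may assume $u_a=\pi(1,a)$ for $a\in N_1$. Then $u_gu_h=\psi(g,h)u_{gh}$ for a
2-cocycle $\psi$ of $N$. By construction $\psi=\theta$ on $N_1\times N_1$, and
$\psi$ and $\theta$ define the same action of $N$ on $\tilde N_1$.

Replace $\theta$ by $\theta/\psi$. Then $1\times N_1$ is an $N$-stable subgroup of
$\tilde N_1$, so the product descends to $\tilde N/N_1$. This is a $\Gm$-torsor
over $N/N_1=N^{(p)}$ and has a section. Therefore, up to a coboundary, $\theta$ is
a pullback along Frobenius, say $\theta=\eta^p$. Then
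$\omega^p=(\partial\eta)^p$, and $\omega=\partial\eta$ because $\cO(N^3)$ is reduced.

(2) The Verschiebung induces ring endomorphisms $\nu$ of the $\cO(N^i)$ which
commute with $\partial$ and satisfy $[p]^*f=\nu(f)^p$. By (1), a cocycle $\omega$ in
the given class satisfies $\omega=\nu(\omega)\,\partial\theta$ for some $\theta$. The
multiplicative part of $N$ is a direct factor, so it is trivial. Hence a power of
the Verschiebung has zero differential, that is, a power of $\nu$ maps the maximal
ideal into its square. Thus $\nu^j(\omega)\to1$, the product
$\prod_{j\ge0}\nu^j(\theta)$ converges, and its coboundary is $\omega$.
\hfill$\square$

\medskip

Put $e(z)=\sum_{i<p}z^i/i!$ and $W(b,c)=((b+c)^p-b^p-c^p)/p$. The group scheme
$\alpha_p$ has the bicharacter $e(ab)$ and the 2-cocycle
$W:\alpha_p^2\to\alpha_p$. So $e(aW(b,c))$ is a 3-cocycle. It is a reassociator on
the group algebra $k[x]/(x^p)$ of $\alpha_p$, where $x$ is primitive. Denote this
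Majid algebra by $H(p)$.

\begin{theorem}\label{oneloop}
If $H(p)$ is a sub Majid algebra of a Majid structure on $K=T^c(V)$, then $\dim V$
is $1$ or infinite.
\end{theorem}

\noindent{\bf Proof:} Suppose $2\le\dim V<\infty$. We may assume that $k$ is
algebraically closed. For Artinian $R$ let $G(R)$ be the set of group-likes of
$R\ot K$. By \eqref{qa} this defines a formal Lie group $G$ with Lie algebra $V$,
on which $\Phi$ restricts to a 3-cocycle $\omega$. The elements $e(ax)$ with $a^p=0$
form a subgroup $\Gamma\cong\alpha_p$. We shall find a formal Lie subgroup which
contains $\Gamma$ and on which $\omega$ is trivial.

\emph{Step 1: conjugation.} For $g\in G(R)$, the left and right multiplications
$l_g,r_g$ are coalgebra automorphisms of $R\ot K$. Put $\gamma_g=r_g^{-1}l_g$. For an
invertible functional $\tau$ let $\inn(\tau)(y)=\tau(y_1)y_2\tau^{-1}(y_3)$ be the
inner automorphism. By \eqref{qa},
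\begin{gather*}
l_gl_h=l_{gh}\inn(\Phi(g,h,-)),\qquad l_gr_h=r_hl_g\inn(\Phi(g,-,h)),\\
r_{gh}=r_hr_g\inn(\Phi(-,g,h)).
\end{gather*}
Hence $\gamma_g\gamma_h=\gamma_{gh}\inn(\tau_{g,h})$, where $\tau_{g,h}$ is a product of
$\Phi(\gamma_{gh}(-),g,h)$, $\Phi(g,h,-)$ and $\Phi^{-1}(g,\gamma_h(-),h)$. For
$g=e(ax)$ and $h=e(bx)$ we obtain
\begin{equation}\label{tau}
\tau_{g,h}(x)=\Phi(x,g,h)+\Phi(g,h,x)-\Phi(g,x,h)=W(a,b).
\end{equation}
The middle expression is the derivative in $z$, at the identity, of the transgression
$\omega(z,g,h)\omega(g,h,z)/\omega(g,z,h)$. On the commutative group $\Gamma$, over any
$R$, this operation takes coboundaries to coboundaries. The class $[W]$ generates
$H^2(\Gamma,k)\cong k$, so $\omega|_\Gamma$ is nontrivial.

Suppose that $g\in G(R)$ normalizes $\Gamma_R$ and acts on it by $a\mapsto\lambda a$.
Conjugation preserves the class of $\omega$, and it multiplies \eqref{tau} by
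$\lambda^{p+1}$. So $\lambda^{p+1}=1$. Since $\lambda\equiv1$ modulo the maximal ideal,
we conclude that $\lambda=1$.

\emph{Step 2: the centralizer of $\Gamma$ is smooth.} Let $\pi:V\to V/kx$ be the
projection. For $g\in\Gamma$ write $\gamma_g[x|v]\equiv[x|gv]+f_g(gv)$ modulo $kx$,
where $f$ is a 1-cochain with values in $\Hom(V,V/kx)$. If $\tau(1)=1$, then
$\inn(\tau)[x|v]=[x|v]+\tau(x)v-\tau(v)x$. So \eqref{tau} gives
$$f_g+g\cdot f_h-f_{gh}=W(a,b)\,\pi .$$
Thus $[W]\cup\pi=0$. By periodicity of the cohomology of $k[x]/(x^p)$, multiplication
by $[W]$ is injective on $H^1(\Gamma,V/kx)$. Hence $\pi$ kills $H^1(\Gamma,V)$, which is
therefore spanned by the cocycle $a\mapsto ax$.

Let $R\to R/(\epsilon)$ be a small extension, and let $g\in G(R)$ centralize $\Gamma$
modulo $\epsilon$. Conjugation by $g$ differs from the inclusion of $\Gamma$ by
$\epsilon\xi$ with $\xi\in Z^1(\Gamma,V)$. Multiplying $g$ by a suitable $1+\epsilon v$
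makes $\xi$ a multiple of $a\mapsto ax$. Then $g$ acts on $\Gamma_R$ by a scalar, which is
$1$ by Step 1. This is the lifting criterion for smoothness.

\emph{Step 3: a minimal subgroup.} Let $N\supseteq\Gamma$ be a formal Lie subgroup of the
centralizer, of minimal dimension. Then $H^1(N)$ is trivial. Indeed, a character with
zero differential is the $p$-th power of a character. A character with nonzero
differential has a smaller smooth kernel, which still contains $\Gamma$.

Let $\bar N_j$ be the Zariski closure of $N$ acting by conjugation on $\cO(G)/\m^j$. It
is smooth and connected, since its coordinate ring embeds into $\cO(N)$. The elements of
$\bar N=\varprojlim\bar N_j(k)$ are automorphisms of $G$ which preserve $N$ and fix
$\Gamma$. A semisimple $s\in\bar N$ acts linearly in suitable coordinates on $N$, so its
fixed subgroup is smooth. By minimality $s$ fixes $N$, and so it is central in $\bar N$.
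Every semisimple element of $\bar N_2(k)$ lifts to such an $s$. Thus $\bar N_2$ has a
central maximal torus, and is the product of this torus and a unipotent group. The torus
is trivial because $H^1(N)$ is. So the closure of $N$ in $GL(V)$ is unipotent.

\emph{Step 4: reduction to a central subgroup.} Let $A=K^*$, a complete free algebra of
rank at least two, with maximal ideal $\m_A$. The group of inner automorphisms of the term
$K_j$ of the coradical filtration is $(1+\m_A)/(1+\m_A^j)$. The group $O_j$ of
automorphisms fixing $1$, modulo inner ones, is an extension of $GL(V)$ by a unipotent
algebraic group. By Step 1, $\gamma$ gives homomorphisms $N\to O_j$. By Step 3 each has its
image in a unipotent algebraic group.

Since $\cO(N)$ is noetherian, the kernels stabilize to a subgroup $Z$. For $g\in Z(R)$ we
have $\gamma_g=\inn(u_g)$ for a unique $u_g$ with $u_g(1)=1$. Inner automorphisms fix
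group-likes, so $Z$ is central. Its reduced subgroup $C$ is a formal Lie group, and $Z/C$
is finite.

Consequently $N(R)/C(R)$ has a normal series with abelian factors killed by $p$, of length
bounded independently of $R$. By the Hochschild--Serre spectral sequence, the kernel and
cokernel of $H_i(C(R),\mathbb Z)\to H_i(N(R),\mathbb Z)$ are killed by a power of $p$
independent of $R$. By Yoneda's lemma the bar complexes of $C$ and $N$ consist of projective
functors of $R$. Applying $\Hom(-,\Gm)$, we see that $H^i(N)\to H^i(C)$ has $p$-power torsion
kernel and cokernel. In particular $H^1(C)$, being torsion-free, is trivial.

\emph{Step 5: a braiding.} The center of $A$ is $k$. So is the centralizer of $\Delta(A)$ in
$A\widehat\ot A$. Indeed, the leading form of an element of the centralizer commutes with
$\xi\ot1+1\ot\xi$ for all $\xi\in V^*$. Its part of highest degree in either factor is then
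central in that factor, so this degree is zero.

For $g\in C(R)$, the functional $u_g$ defines a natural isomorphism of comodules
$Rg\ot X\cong X\ot Rg$, which is the identity for trivial $X$. The two sides of the hexagon
axiom for $(g,h,X)$ differ by a central element of $R\ot A$. Those for $(g,X,Y)$ differ by an
element centralizing $\Delta(A)$. Both elements are scalars, and evaluation on trivial
comodules shows that they equal $1$.

So the categorical group $(C(R),\omega)$ is braided, naturally in $R$. Its product is
therefore a monoidal functor \cite{js}. This means that the pullback of $\omega$ along the
product $C\times C\to C$ is cohomologous to
$\mathrm{pr}_1^*\omega\cdot\mathrm{pr}_2^*\omega$. Hence $[p]^*\omega=\omega^p$ in $H^3(C)$.

By Lemma \ref{formal}(2), $\omega|_C$ is trivial. By Step 4, $\omega|_N$ is $p$-power torsion,
so it is trivial by Lemma \ref{formal}(1). This contradicts the nontriviality of
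$\omega|_\Gamma$. \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{sharp} in characteristic $p$:} For (2), take
$H=H(p)\ot k[y]/(y^p)$ with $y$ primitive. It has two independent primitive elements, so
Theorem \ref{oneloop} applies.

For (1), let $H$ be the dual of the Hopf algebra $k[t]/(t^{p^3})$ with
$$\Delta t=t\ot1+1\ot t+t^{p^2}\ot t^p .$$
This coproduct is coassociative because $t^p$ and $t^{p^2}$ are primitive. The algebra $H$
is noncommutative, and $Q(H)$ is a single loop. The coalgebra $kQ(H)$ is cocommutative, so
by \eqref{qa} any Majid structure on it is associative. Its multiplication is thus dual to
a one-dimensional formal group law over $k$. By Lazard's theorem \cite{l} it is commutative,
so it cannot contain $H$. \hfill$\square$

\section{Summary}

The Gabriel type theorem for Majid algebras needs neither a grading nor a Chevalley
property, provided one adds arrows. No vertices need to be added. Finitely many arrows are
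enough for finite-dimensional split Hopf algebras, but not for finite-dimensional Majid
algebras in general. For enveloping algebras in characteristic zero, the obstruction is the
class of the reassociator modulo the classes of invariant forms.

We have not decided whether every finite-dimensional pointed Majid algebra in characteristic
zero lives on $Q(H)$. By Remark \ref{twist}, a counterexample could not be a twist of its
associated graded. In particular, by \cite{ag} there is none among the Hopf algebras with
abelian group of group-likes over an algebraically closed field.

\end{document}
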